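# The co-Poisson theorem from the sawtooth series

Claude

*Autonomous unpublished manuscript*

```
1 Introduction
  1.A Sawtooth
  1.B Co-sums and their transforms
  1.C Earlier proofs
2 The saw without the comb
  2.A Two theorems
  2.B Two lemmas
  2.C Proof of Theorem 2.2
3 A return to Müntz's formula
References
```

## 1. Introduction

### 1.A. Sawtooth

Everything below comes from one expansion:

$$
\sum_{n\ge1}\frac{\sin 2\pi ny}{\pi n}=\frac12-\{y\}\qquad(y\notin\mathbb Z).\tag{1.1}
$$

Here $\{y\}=y-[y]$ is the fractional part. For real $N\ge0$, let $s_N(y)$ be the sum of the terms with $n\le N$, and let $s_\infty(y)$ be the whole sum. It is classical [9] that $|s_N(y)|\le M$ for an absolute constant $M$.

We use two other textbook facts. One is the Riemann–Lebesgue lemma. The other is Dirichlet's integral: for $x>0$,

$$
\lim_{T\to\infty}\int_0^T D_x(t)\,dt=\frac12,\qquad\text{where}\quad D_x(t)=\frac{\sin2\pi xt}{\pi t}=\int_0^x2\cos(2\pi yt)\,dy .\tag{1.2}
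$$

The integral $\int_0^TD_x$ depends only on $xT$, so it is bounded uniformly in $x$ and $T$.

We write $\int_0^{\to\infty}$ for $\lim_{T\to\infty}\int_0^T$, and put $\mathcal F\varphi(t)=\int_{\mathbb R}e^{2\pi ixt}\varphi(x)\,dx$.

### 1.B. Co-sums and their transforms

Let $f$ be an even measurable function such that

$$
\int_0^\infty|f(u)|\Big(1+\frac1u\Big)\,du<\infty .\tag{C}
$$

Put $b=\int_0^\infty f(u)\,du/u$, and define the even functions

$$
S(t)=\sum_{n\ge1}\frac{f(t/n)}n,\qquad K(t)=S(t)-b,\qquad F(x)=\sum_{n\ge1}\frac{f(n/x)}{|x|}-\int_0^\infty f(u)\,du,
$$

with the convention $K(0)=-b$.

The co-Poisson formula says that $F$ and $K$ are Fourier transforms of each other. Burnol's main theorem on this formula [3, Theorem 2.4] makes this precise under (C) alone. In particular, the Fourier integral of $F$ converges at a point exactly when the local Dirichlet integral of $K$ does.

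We give a short proof of all four parts of that theorem. It rests on the single family of integrals

$$
\int_0^\infty s_{T/u}(xu)\,f(u)\,\frac{du}u\qquad(0<T\le\infty).
$$

For finite $T$ this is a Dirichlet integral of $S$, and for $T=\infty$ it is a primitive of $F$. Letting $T\to\infty$ gives the exact identities in the theorem. Letting $x\to\infty$ gives the asymptotic ones.

Section 3 uses the same primitive to shorten the proof of the distributional Müntz formula of [3]. We do not treat the separate chapter of [3] on entire Mellin transforms; see [4] for an approach to such results through theta functions.

### 1.C. Earlier proofs

The formula was found by Duffin and Weinberger [6, 7], after an odd analogue due to Duffin [5]. Several proofs of the distributional identity, and of the pointwise identity for regular $f$, appear in [2].

The only proof of the full theorem that we know is Burnol's [3, §§2.B–2.C]. It has four components:

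- Poisson's formula is proved for Fourier pairs with a monotone integrable majorant, and then dualized (Proposition 2.10 there).
- The truncated cosine falls outside that class, so it is replaced by a corrected test function.
- The correction is removed by two separately proved limit theorems (Lemma 2.9 and equation (E) there).
- The theorem of Duffin and Weinberger is quoted to obtain the exact formula.

A variant sketched at the end of [3, §2.C] avoids the correction, but needs Poisson's formula for functions of bounded variation and a further uniform estimate.

Our proof needs no Poisson summation theorem, no corrected test function and no result from [6]. The two limit theorems become two cases of one estimate.

Several ingredients are inherited. The unfolding in Lemma 2.3, the primitive (2.5), the appearance of $s_N$ for finite $T$, and the removal of the $1/t$ part of the kernel all occur in [3]. Lemma 2.6(i) is in substance the identity of Duffin and Weinberger, whose argument, as we recall it, also uses (1.1). The density argument in Lemma 2.6(ii) is the usual one for Fejér's lemma on periodic functions [9, Ch. II]. The simplification lies in treating finite and infinite $T$ together, and in using the *boundedness* of the convergence to replace the duality argument by one integration by parts.

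## 2. The saw without the comb

### 2.A. Two theorems

The original result is an integrated form of the formula.

**2.1. Theorem** (Duffin–Weinberger [6]). *Under* (C), *the series defining $F$ and $K$ converge absolutely almost everywhere and locally in $L^1$. For $x>0$,*

$$
\int_0^xF(y)\,dy=\int_0^{\to\infty}D_x(t)K(t)\,dt,
$$

*and the same holds with $F$ and $K$ exchanged.*

We do not assume it. It will be recovered in the course of proving the following.

**2.2. Theorem** (Burnol [3, Theorem 2.4]). *Assume* (C). *For $\Lambda\ge0$ and $\xi\ge0$, put*

$$
J_\xi(\Lambda)=\int_0^\Lambda2\cos(2\pi\xi x)F(x)\,dx .
$$

1. *The functions $F$ and $K$ define tempered distributions, and $\mathcal FF=K$, $\mathcal FK=F$.*

2. *The improper integral $\int_0^{\to\infty}F(x)\,dx$ exists and equals $\frac12K(0)$.*

3. *For all $\Lambda\ge0$ and $\xi\ge0$,*
$$
J_\xi(\Lambda)=\int_0^{\to\infty}\big(D_\Lambda(t-\xi)+D_\Lambda(t+\xi)\big)K(t)\,dt .
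$$

4. *If $0\le\xi<X$, then, as $\Lambda\to\infty$,*
$$
J_\xi(\Lambda)=\int_0^XD_\Lambda(t-\xi)\sum_{n\ge1}\frac{f(t/n)}n\,dt-\int_0^\infty\frac{f(u)}u\,du+o(1).
$$

Parts (1) and (2) go back to [2], and (1) is in [7] under an extra hypothesis. The case $\xi=0$ of (3) is the identity of Theorem 2.1. The general case of (3), and (4), first appeared in [3].

### 2.B. Two lemmas

**2.3. Lemma.** *Suppose that $B=\int_0^\infty|f(u)|\,du/u$ is finite, and let $0<T<\infty$. The series $S$ converges absolutely almost everywhere and in $L^1(0,T)$, and $\int_0^T|S|\le BT$. For every bounded measurable $h$,*

$$
\int_0^Th(t)S(t)\,dt=\int_0^\infty\sum_{1\le n\le T/u}h(nu)\,f(u)\,du .\tag{2.4}
$$

Indeed, the substitution $t=nu$ turns the $n$-th term on the left into $\int_0^{T/n}h(nu)f(u)\,du$. With $h=1$ and $|f|$ in place of $f$, these terms add up to $\int_0^\infty[T/u]\,|f(u)|\,du\le BT$. Fubini's theorem now gives all the assertions. ∎

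Replacing $f$ by $f^*(v)=f(1/v)/|v|$ preserves (C) and exchanges $F$ and $K$. Hence $\int_0^T|F|$ and $\int_0^T|K|$ are both $O(T)$. Summing over dyadic intervals shows that $F$, $K$ and $S$ are integrable against $dt/(1+t^2)$. In particular they are tempered.

Applying (2.4) to $f^*$ with $h=1$, and then putting $v=1/u$, we get

$$
\int_0^xF(y)\,dy=\int_0^\infty\Big(\Big[\frac xv\Big]-\frac xv\Big)f^*(v)\,dv=-\int_0^\infty\{xu\}\,f(u)\,\frac{du}u .\tag{2.5}
$$

This formula and the local integrability of $F$ require only $f\in L^1(0,\infty)$.

**2.6. Lemma.** *Assume* (C). *For $x>0$ and $0<T<\infty$, put*

$$
P_T(x)=\int_0^TD_x(t)S(t)\,dt,\qquad P_\infty(x)=\frac b2+\int_0^xF(y)\,dy .
$$

(i) *We have $|P_T(x)|\le MB$, and $P_T(x)\to P_\infty(x)$ as $T\to\infty$.*

(ii) *For $0<T\le\infty$, we have $P_T(x)\to0$ as $x\to\infty$.*

Both definitions are cases of one formula:

$$
P_T(x)=\int_0^\infty s_{T/u}(xu)\,\frac{f(u)}u\,du\qquad(0<T\le\infty).\tag{2.7}
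$$

For finite $T$ this is (2.4) with $h=D_x$. For $T=\infty$ it is (2.5) combined with (1.1). Since $|s_N|\le M$, dominated convergence gives (i).

For (ii), regard the right side of (2.7) as a linear form in the function $f(u)/u\in L^1(0,\infty)$. Its norm is at most $M$ for all $x$ and $T$. The indicators of intervals $(0,c)$ span a dense subspace of $L^1$, so it suffices to treat one of them. Bounded convergence then allows termwise integration, and

$$
\bigg|\int_0^cs_{T/u}(xu)\,du\bigg|=\bigg|\sum_{n\ge1}\int_0^{\min(c,\,T/n)}\frac{\sin2\pi nxu}{\pi n}\,du\bigg|\le\sum_{n\ge1}\frac1{\pi^2n^2x}=\frac1{6x}.
$$

This tends to $0$ as $x\to\infty$. ∎

### 2.C. Proof of Theorem 2.2

*Part* (2) is Lemma 2.6(ii) with $T=\infty$, because $K(0)=-b$.

*Parts* (1) *and* (3). For $x\ge0$, put

$$
Q_T(x)=\int_0^TD_x(t)K(t)\,dt .
$$

This function is $C^1$, with $Q_T(0)=0$ and $Q_T'(x)=\int_0^T2\cos(2\pi xt)K(t)\,dt$. For $x>0$ it equals $P_T(x)-b\int_0^TD_x$. By Lemma 2.6(i) and (1.2), it is uniformly bounded and tends to $\int_0^xF$ as $T\to\infty$.

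The case $\Lambda=0$ of (3) is trivial, so let $\Lambda>0$. Take $\varphi\in C^1[0,\Lambda]$ and put $\psi(t)=\int_0^\Lambda2\cos(2\pi xt)\varphi(x)\,dx$. By Fubini's theorem and integration by parts,

$$
\int_0^T\psi K=\int_0^\Lambda\varphi\,Q_T'=\varphi(\Lambda)Q_T(\Lambda)-\int_0^\Lambda\varphi'\,Q_T .
$$

Let $T\to\infty$ by bounded convergence, and undo the integration by parts. This gives

$$
\int_0^{\to\infty}\psi(t)K(t)\,dt=\int_0^\Lambda\varphi(x)F(x)\,dx .\tag{2.8}
$$

For $\varphi(x)=2\cos2\pi\xi x$ we have $\psi(t)=D_\Lambda(t-\xi)+D_\Lambda(t+\xi)$, which proves (3).

For an even $\varphi\in C_c^\infty(\mathbb R)$ and $\Lambda$ large, we have $\psi=\mathcal F\varphi$, and (2.8) says that $\langle K,\mathcal F\varphi\rangle=\langle F,\varphi\rangle$. For odd $\varphi$ both pairings vanish. Since $F$ and $K$ are tempered and $C_c^\infty$ is dense in the Schwartz class, $\mathcal FK=F$. Evenness gives $\mathcal FF=K$, which proves (1).

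*Part* (4). Since $K=S-b$ is even, (3) and (1.2) give

$$
J_\xi(\Lambda)+b=\lim_{T\to\infty}\int_{-T}^TD_\Lambda(t-\xi)S(t)\,dt .
$$

On $|t|>X$, use $\frac1{t-\xi}=\frac1t+\frac{\xi}{t(t-\xi)}$ to write

$$
D_\Lambda(t-\xi)=\cos(2\pi\Lambda\xi)\,D_\Lambda(t)-\sin(2\pi\Lambda\xi)\,\frac{\cos2\pi\Lambda t}{\pi t}+\frac{\xi\sin\big(2\pi\Lambda(t-\xi)\big)}{\pi t(t-\xi)} .
$$

The middle term is odd in $t$, so its integral against $S$ over $X<|t|<T$ vanishes. We obtain the exact formula

$$
\begin{aligned}
J_\xi(\Lambda)+b={}&\int_{-X}^XD_\Lambda(t-\xi)S(t)\,dt+2\cos(2\pi\Lambda\xi)\big(P_\infty(\Lambda)-P_X(\Lambda)\big)\\
&+\int_{|t|>X}\sin\big(2\pi\Lambda(t-\xi)\big)\,\frac{\xi\,S(t)}{\pi t(t-\xi)}\,dt .
\end{aligned}\tag{2.9}
$$

Let $\Lambda\to\infty$. The second term on the right tends to $0$ by Lemma 2.6(ii). The third tends to $0$ by the Riemann–Lebesgue lemma, since $X>\xi$ and $S(t)/(1+t^2)$ is integrable.

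It remains to discard the part of the first integral taken over $(-X,0)$. If $\xi=0$, that part equals $P_X(\Lambda)$, which tends to $0$. If $\xi>0$, then $S(t)/(t-\xi)$ is integrable on $(-X,0)$, and the Riemann–Lebesgue lemma applies again. This proves (4). ∎

**2.10. Remark.** Formula (2.9) also gives a uniform version of (4). For $0<X'<X$,

$$
J_\xi(\Lambda)=\int_{-X}^XD_\Lambda(t-\xi)S(t)\,dt-b+o(1)\qquad\text{uniformly for }0\le\xi\le X'.
$$

Indeed, the second term of (2.9) is at most $2|P_\infty(\Lambda)-P_X(\Lambda)|$ in modulus. In the third, the function $\xi S(t)/(t(t-\xi))$ depends continuously on $\xi\in[0,X']$ as an element of $L^1(|t|>X)$. The Riemann–Lebesgue lemma holds uniformly on compact subsets of $L^1$, and the claim follows.

## 3. A return to Müntz's formula

The next theorem is proved in [3] by exponential damping, Mellin inversion and a shift of contour across the pole of $\zeta$. With (2.5) at hand, it needs only Fubini's theorem and the classical integral [8, §2.1]

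$$
\int_0^\infty\{y\}\,y^{-s-1}\,dy=-\frac{\zeta(s)}s\qquad(0<\operatorname{Re}s<1).\tag{3.1}
$$

Báez-Duarte [1] makes the same Fubini computation for differentiable $f$, with the derivative placed on $f$, and traces this use of (3.1) to Müntz. Burnol uses the primitive (2.5) for square-integrable $f$ in [3, §3.D]. We combine these two ideas.

**3.2. Theorem** (Burnol [3, §3.B]). *Let $0<\sigma<1$, and suppose that $f(u)$ and $u^{\sigma-1}f(u)$ are integrable on $(0,\infty)$. Put*

$$
A(x)=\sum_{n\ge1}f(nx)-\frac1x\int_0^\infty f(u)\,du,\qquad\widehat f(s)=\int_0^\infty f(u)\,u^{s-1}\,du .
$$

*Then $v\mapsto e^{\sigma v}A(e^v)$ is a tempered distribution on $\mathbb R$. Its Fourier transform, taken with the kernel $e^{i\tau v}$, is $\zeta(\sigma+i\tau)\widehat f(\sigma+i\tau)$.*

Put $s=\sigma+i\tau$ and $G(x)=\int_0^xF$. By (2.5), (3.1) and Fubini's theorem,

$$
\int_0^\infty G(x)\,x^{-s-1}\,dx=-\int_0^\infty f(u)\,u^{s-1}\,du\int_0^\infty\{y\}\,y^{-s-1}\,dy=\frac{\zeta(s)}s\,\widehat f(s).
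$$

The double integral converges absolutely because both factors in the middle do. Substituting $x=e^{-v}$, we find that $H(v)=e^{\sigma v}G(e^{-v})$ belongs to $L^1(\mathbb R)$ and has Fourier transform $\zeta(s)\widehat f(s)/s$.

Now $H$ is locally absolutely continuous, and $A(x)=F(1/x)/x$. Hence

$$
e^{\sigma v}A(e^v)=\sigma H(v)-H'(v)
$$

almost everywhere and in the sense of distributions. The right side is tempered, and its Fourier transform is $\sigma+i\tau=s$ times that of $H$. ∎
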